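\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\coSh}{\overline{\operatorname{Sh}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
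\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Resolutions of Structure Algebras via Braided Complexes and Full Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
V.~Lebed attached a chain complex with coefficients to every pre-braided vector space $(V,\sigma)$. We study when this complex, reduced by the quantum symmetrizer, resolves the structure algebra of $\sigma$. We show that the answer depends only on the part of the tensor powers of $V$ located at the eigenvalue $1$ of the full twist. A sufficient condition on the minimal polynomial of $\sigma$ follows, which unifies and extends the known involutive, idempotent and generic Hecke cases. For finite bijective set-theoretic solutions of the Yang--Baxter equation, over any field, the complex is a resolution if and only if $\sigma^2=\Id$. This settles, for finite sets, a question of Farinati and Garc\'ia Galofre. On the way we prove that every such solution, even a degenerate one, has the same braid group orbits as a finite rack.
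\end{abstract}

\tableofcontents

\section{Introduction}

Our goal is to find out what braided complexes compute. We start from the main construction of V.~Lebed's paper \cite{Lebed} (theorems 2 and $5^{\mathrm{coeffs}}$ of the arXiv version):
\begin{center}
\fbox{pre-braiding $+$ braided modules $\leadsto$ chain complex.}
\end{center}
A \emph{pre-braiding} is a solution $\sigma:V\otimes V\to V\otimes V$ of the Yang--Baxter equation (=YBE), not necessarily invertible. The construction extends the set-theoretic one of \cite{CES}. Lebed's theorem provides the differentials, and her examples show, one at a time, that the resulting complexes or their quotients give the classical homology theories.

There is a uniform candidate for the answer. Braided modules are the modules over the \emph{structure algebra}
$$A=T(V)/\langle \im(\Id-\sigma)\rangle .$$
M.~Farinati and J.~Garc\'ia Galofre \cite{FG} observed that the quantum symmetrizer maps the braided complex to the bar complex of $A$. This map factors through a quotient $A\otimes\B\otimes A$, where $\B$ is the Nichols algebra of $(V,-\sigma)$. We call $\sigma$ \emph{resolving} when this quotient is a resolution of $A$. The scheme above then takes a stronger form:
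\begin{center}
\fbox{reduced braided homology with coefficients in $M,N$ \ $=$ \ $\Tor^A(M,N)$.}
\end{center}

Involutive set-theoretic solutions were shown in \cite{FG} to be resolving in characteristic zero. The authors asked whether this remains true in other characteristics, and for non-involutive solutions. Lebed \cite{LebedIdem} later gave a positive answer for idempotent set-theoretic solutions. For generic Hecke braidings the answer is positive by \cite{Gurevich,Wambst}. All these cases involve a quadratic equation for $\sigma$. We obtain the following results.

\begin{enumerate}
\item \textbf{Localization} (theorem \ref{thm:local}). For any pre-braiding, being resolving can be tested after localizing each $V^{\otimes n}$ at the eigenvalue $1$ of the full twist.
\item \textbf{A spectral criterion} (theorem \ref{thm:spectral}). Call an eigenvalue of $\sigma$ \emph{resonant} if it is a factor in a product of eigenvalues equal to $1$. In characteristic zero, a finite-dimensional pre-braiding is resolving as soon as its resonant eigenvalues are semisimple and equal to $\pm1$. The other eigenvalues can be arbitrarily many, with arbitrary Jordan blocks. In any dimension, a relation $\sigma^{m+2}=\sigma^m$ suffices.
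\item \textbf{A rack for every finite bijective solution} (theorem \ref{thm:rack}). Given such a solution $(X,\sigma)$, there is a finite rack $Y$ such that, for all $n$, the same braid group orbits occur in $X^n$ and in $Y^n$. No non-degeneracy is assumed.
\item \textbf{A classification} (theorem \ref{thm:class}). Over any field, a finite bijective solution is resolving if and only if it is involutive, and if and only if its Nichols algebra $\B$ is Koszul. This answers both parts of the question from \cite{FG} for finite sets.
\end{enumerate}

The table below compares these results with the earlier ones, over a field $\kk$.

\begin{center}
\small
\begin{tabular}{|l|c|l|l|}
\hline
\textbf{pre-braidings} & $\operatorname{char}\kk$ & \textbf{known to be resolving} & \textbf{this paper}\\
\hline
any dimension & $0$ & involutive & resolving if $\sigma^{m+2}=\sigma^m$\\
\hline
any dimension & any & idempotent, on a set & resolving if $\sigma^{m+1}=\sigma^m$\\
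\hline
finite dimension & any & generic Hecke & spectral criterion\\
\hline
bijective, on a finite set & any & involutive, $\operatorname{char}\kk=0$ & resolving iff $\sigma^2=\Id$\\
\hline
finite spindles & $0$ & involutive, idempotent & resolving iff no cycle of length $>2$\\
\hline
\end{tabular}
\end{center}

For general pre-braidings we only claim that the spectral criterion is sufficient. In the classification, the most delicate case is the non-trivial rack with two elements. The obstruction we find for it lies in $V^{\otimes 13}$, and comes from period polynomials of modular forms of weight $12$.

\medskip
\underline{\textbf{Notations and conventions.}}

We work over a field $\kk$. Grading by tensor powers of $V$ is called \emph{weight}, while \emph{degree} means homological degree. A \emph{braided set} is a non-empty set with a bijective solution of the YBE. It is always linearized over $\kk$.

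A \emph{shelf} is a set with an operation satisfying $(a\lhd b)\lhd c=(a\lhd c)\lhd(b\lhd c)$. This identity is equivalent to the YBE for $\sigma(a,b)=(b,a\lhd b)$. A shelf is a \emph{rack} if this $\sigma$ is bijective, a \emph{spindle} if $a\lhd a=a$ for all $a$, and a \emph{quandle} if it is both. It is \emph{trivial} if $a\lhd b=a$ for all $a,b$.

\section{Braided complexes: a brief recollection}\label{sec:recall}

Fix a pre-braided vector space $(V,\sigma)$. The positive braid monoid $B_n^+$, with generators $\sigma_1,\dots,\sigma_{n-1}$, acts on $V^{\otimes n}$. Write $\ell$ for the length in $S_n$ and in $B_n^+$, and $T_s\in B_n^+$ for the lift of a reduced word of $s\in S_n$. For $I\subseteq\{1,\dots,n-1\}$, let $S_I$ be the corresponding parabolic subgroup, and $\Delta_I$ the lift of its longest element. For the full set $I$ we write $\Delta_n$. The \emph{full twist} is $\theta_n=\Delta_n^2$.

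We use the following classical facts \cite{Garside,BS}:
\begin{itemize}
\item $B_n^+$ embeds into the braid group $B_n$;
\item $\theta_n$ is central, and is divisible on both sides by each $\sigma_i$;
\item a positive braid is right divisible by all the $\sigma_i$, $i\in I$, if and only if it is right divisible by $\Delta_I$.
\end{itemize}

The shuffle, the co-shuffle and the quantum symmetrizer for $-\sigma$ are
$$\Sh^{p,q}=\sum_{s}(-1)^{\ell(s)}T_s,\qquad \coSh^{p,q}=\sum_{s}(-1)^{\ell(s)}T_{s^{-1}},\qquad Q_n=\sum_{s\in S_n}(-1)^{\ell(s)}T_s,$$
where the first two sums run over $(p,q)$-shuffles. Coset decompositions give
\begin{equation}\label{eq:factor}
Q_{p+q}=\Sh^{p,q}\circ(Q_p\otimes Q_q)=(Q_p\otimes Q_q)\circ\coSh^{p,q},\qquad Q_n\in(1-\sigma_i)\,\kk B_n^+ .
\end{equation}
Put $\B_n=Q_n(V^{\otimes n})$. Then $\B=\bigoplus\B_n\simeq T(V)/\bigoplus\Ker Q_n$ is the \emph{Nichols algebra} of $(V,-\sigma)$.

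Take a right $A$-module $M$ and a left $A$-module $N$, with actions $\alpha_M$ and $\alpha_N$. The \emph{braided complex} of \cite{Lebed} is
$$C_n(M,N)=M\otimes V^{\otimes n}\otimes N,\qquad d=\alpha_M\circ\coSh^{1,n-1}+(-1)^n\alpha_N\circ\coSh^{n-1,1},$$
with identity factors omitted. Thus $d$ is the difference of Lebed's left and right differentials.

Let $A_+$ be the positive weight part of $A$. The bar complex $M\otimes A_+^{\otimes n}\otimes N$ computes $\Tor^A(M,N)$. Its differential is $\alpha_M+\sum_{i=1}^{n-1}(-1)^i\mu_i+(-1)^n\alpha_N$, where $\mu_i$ multiplies the factors $i$ and $i+1$ of $A_+^{\otimes n}$. By \eqref{eq:factor}, $\mu_iQ_n=0$, and the $Q_n$ define a chain map from the braided complex to the bar complex (cf.\ \cite{FG}).

\begin{definition}
The \emph{reduced braided complex} $\oC(M,N)=M\otimes\B\otimes N$ is the image of this chain map. The pre-braiding $\sigma$ is \emph{resolving} if $\oC(A,A)$, augmented by the multiplication, is a resolution of $A$.
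\end{definition}

For example, the flip is resolving over any field: $\oC(A,A)$ is then the Koszul resolution $S(V)\otimes\Lambda(V)\otimes S(V)$.

\medskip
We now express this property through the $B_n^+$-modules $V^{\otimes n}$ alone. For a left $\kk B_n^+$-module $L$ and $I\subseteq\{1,\dots,n-1\}$, put $L_I=L/\sum_{i\in I}(1-\sigma_i)L$. Consider the complex
$$E(L):\qquad L\longrightarrow\bigoplus_{|I|=1}L_I\longrightarrow\cdots\longrightarrow\bigoplus_{|I|=n-1}L_I ,$$
placed in degrees $n,n-1,\dots,1$. Its component $L_I\to L_{I\cup\{i\}}$ is $(-1)^s$ times the projection, where $i$ is the $s$th element of the complement of $I$. The top degree cycles are $\bigcap_i(1-\sigma_i)L$, and they contain $Q_nL$.

\begin{definition}
The \emph{defect complex} of $L$ is $D(L)=E(L)/Q_nL$. The module $L$ is \emph{exact} if $D(L)$ is acyclic.
\end{definition}

The functor $D$ is built from cokernels. It therefore commutes with direct sums, with field extensions, and with localization at central elements of $\kk B_n^+$. In particular, direct sums and direct summands of exact modules are exact. For $n=1$ every module is exact.

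\begin{lemma}\label{lem:equiv}
The following conditions are equivalent:
\begin{enumerate}
\item $\sigma$ is resolving;
\item the map $H_*(\oC(M,N))\to\Tor^A_*(M,N)$ is an isomorphism for all $M$ and $N$;
\item $V^{\otimes n}$ is exact for all $n\ge2$;
\item $A$ is Koszul, and $\B_n=\bigcap_i\im(1-\sigma_i)$ for all $n\ge 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under 1, the inclusion of $\oC(A,A)$ into the bar resolution is a homotopy equivalence of free bimodule resolutions. Applying $M\otimes_A-\otimes_AN$ gives 2.

For $M=N=\kk$, with $V$ acting by zero, the weight $n$ part of the bar complex is $E(V^{\otimes n})$, and that of $\oC$ is $\B_n$. So 2 implies 3. Koszulity means that $\Tor^A_j(\kk,\kk)$ lies in weight $j$, hence 3 and 4 are equivalent.

Finally, filter the quotient of the bar resolution by $\oC(A,A)$ according to the total weight of the inner factors. The graded pieces are the complexes $A\otimes D(V^{\otimes n})\otimes A$. So 3 implies 1.
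\end{proof}

For a resolving $\sigma$, the free bimodule resolution $\oC(A,A)$ also computes the Hochschild homology and cohomology of $A$, with any coefficients.

\section{Full twists and resolutions}\label{sec:twist}

In this section we show that the full twist acts unipotently on the first non-zero defect. We then give conditions on $\sigma$ which leave no room for such a defect.

\subsection{Shuffles $\longmapsto$ cohomology of braid monoids}

For $i\in I\subseteq\{1,\dots,j-1\}$, put
$$\varepsilon(I,i)=(-1)^{\#\{i'\in I\,:\,i'<i\}},\qquad \Sh_{I,i}=\sum_s(-1)^{\ell(s)}T_s\in\kk B_j^+,$$
where $s$ runs over the shortest representatives of $S_I/S_{I\setminus i}$. One can picture $I$ as a row of $j$ letters, with a bar in each gap not belonging to $I$. Then $\Sh_{I,i}$ shuffles the two blocks which merge when the bar in gap $i$ is erased.

For a $\kk B_j^+$-module $W$, let $\Omega(W)$ be the sum of copies of $W$ indexed by all the sets $I$. Its differential has the component $\varepsilon(I,i)\Sh_{I,i}$ from the copy $I\setminus i$ to the copy $I$.

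\begin{lemma}\label{lem:squier}
The full twist $\theta_j$ acts as the identity on the homology of $\Omega(W)$.
\end{lemma}

The proof uses C.~Squier's resolution \cite{Squier}, whose exactness we recheck with our conventions.

\begin{proof}
Let $F$ be the free left $\kk B_j^+$-module on symbols $[I]$ of degree $|I|$, with
$$\partial[I]=\sum_{i\in I}\varepsilon(I,i)\Sh_{I,i}[I\setminus i].$$
The product $\Sh_{I,i}\Sh_{I\setminus i,i'}$ is the signed sum over the shortest representatives of $S_I/S_{I\setminus\{i,i'\}}$. It is symmetric in $i$ and $i'$, so $\partial^2=0$. By construction, $\Omega(W)=\Hom_{\kk B_j^+}(F,W)$.

Filter $F$ by giving $b[I]$, for $b\in B_j^+$, the level $\ell(b\Delta_I)$. In each $\Sh_{I,i}$ exactly one term preserves the level, namely the one with $T_s\Delta_{I\setminus i}=\Delta_I$. Hence the associated graded complex splits according to the braid $g=b\Delta_I$. For a fixed $g$, there is one basis element for each subset $I$ of
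$$\{i:\ \sigma_i\text{ right divides }g\}.$$
After rescaling $[I]$ by $(-1)^{\ell(\Delta_I)}$, this summand is the augmented chain complex of a simplex. It is acyclic unless $g=1$. So $F$ is a free resolution of $H_0(F)$, which is the trivial module $\kk$.

Multiplication by the central element $\theta_j-1$ is an endomorphism of this resolution lifting zero. It is thus null-homotopic, and the lemma follows.
\end{proof}

\subsection{Localizing the defect}

\begin{proposition}\label{prop:unipotent}
Let $n\ge2$, and suppose that $V^{\otimes m}$ is exact for all $m<n$. Then $(\theta_n-1)^n$ annihilates the homology of $D(V^{\otimes n})$.
\end{proposition}

\begin{proof}
We apply the bar construction to $A$ twice, and filter the result in two ways.

\emph{Step 1: the double bar construction.} By the YBE, the block crossings $V^{\otimes p}\otimes V^{\otimes q}\to V^{\otimes q}\otimes V^{\otimes p}$ descend to a pre-braiding $c$ on $A_+$. It satisfies
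\begin{equation}\label{eq:comm}
c\,\mu_1=\mu_2\,c_1c_2,\qquad c\,\mu_2=\mu_1\,c_2c_1,\qquad \mu\,c=\mu .
\end{equation}
The last identity holds because positive braids act trivially on each $A_m$.

Consider the bar complex $E=\bigoplus_jA_+^{\otimes j}$, with differential $b=\sum(-1)^i\mu_i$. Its weight $m$ part is $E_m=E(V^{\otimes m})$. Endow $E$ with the quantum shuffle product $*$ for $-c$, which is associative \cite[theorem 1]{Lebed}. For $x\in A_+^{\otimes p}$ and $y\in A_+^{\otimes q}$ one has (cf.\ \cite{Baez})
$$b(x*y)=b(x)*y+(-1)^p\,x*b(y).$$
Indeed, consider the terms of $b(x*y)$ in which a letter of $x$ is multiplied with a letter of $y$. They come in pairs differing by one crossing of these two letters, and cancel since $\mu c=\mu$. In each remaining term, two consecutive letters of $x$, or of $y$, are multiplied. This multiplication slides through the crossings by \eqref{eq:comm}, and the signs are those of the usual shuffle product.

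Thus $E$ is a differential graded algebra. Let $P$ be the weight $n$ part of its bar construction. It is spanned by the symbols $[x_1|\cdots|x_r]$, where the $x_s\in E$ have positive weights adding up to $n$. If the $x_s$ contain $j$ letters from $A_+$ in total, the symbol has degree $j+r$. The differential is $b'+b''$, where $b'$ is induced by $b$, and
$$b''[x_1|\cdots|x_r]=\sum_{s=1}^{r-1}(-1)^{s+\deg x_1+\cdots+\deg x_s}[x_1|\cdots|x_s*x_{s+1}|\cdots|x_r].$$
The space $P$ is a direct sum of quotients $(V^{\otimes n})_I$, and all the components of its differential are induced by elements of $\kk B_n^+$. Hence $\theta_n$ acts on $P$ by a chain map.

\emph{Step 2: filtration by the number of letters.} The map $b'$ lowers $j$, while $b''$ preserves it. The graded pieces for the filtration by $j$ are the complexes $\Omega(W_j)$, $1\le j\le n$, where $W_j$ is the weight $n$ part of $A_+^{\otimes j}$, and $B_j^+$ acts via $c$. The signs agree: if the $s$th bar occupies gap $i$, then $i-s$ gaps without bars precede it.

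For a composition $n=n_1+\cdots+n_j$, the braid $\theta_n$ is the product of $\theta_{n_1}\otimes\cdots\otimes\theta_{n_j}$ and the full twist of the $j$ cables. The first factor acts trivially on $A_{n_1}\otimes\cdots\otimes A_{n_j}$. So $\theta_n$ acts on $W_j$ as $\theta_j$ does. By lemma \ref{lem:squier}, $\theta_n-1$ kills the homology of each of the $n$ graded pieces. Therefore
\begin{equation}\label{eq:kill}
(\theta_n-1)^nH_*(P)=0 .
\end{equation}

\emph{Step 3: filtration by the number of blocks.} The symbols with $r=1$ form a subcomplex $P'$, which is $E_n$ shifted by one. Filter $P/P'$ by $r\ge2$. The graded pieces are sums of shifted tensor products $E_{m_1}\otimes\cdots\otimes E_{m_r}$, with all $m_s<n$. By the hypothesis and the K\"unneth formula, their homology is $\bigoplus\B_{m_1}\otimes\cdots\otimes\B_{m_r}$, placed in degree $n+r$.

It follows that $H_i(P/P')=0$ for $i<n+2$, and that $H_{n+2}(P/P')$ is spanned by the classes $[x|y]$ with $x\in\B_m$, $y\in\B_{n-m}$. Consider the exact sequence
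$$H_{i+2}(P/P')\overset{\delta}{\longrightarrow}H_i(E_n)\longrightarrow H_{i+1}(P),\qquad i\le n.$$
For $i<n$ the map $\delta$ vanishes. For $i=n$ it sends $[x|y]$ to $\pm x*y$, so its image is $\B_n$ by \eqref{eq:factor}. In both cases its cokernel is $H_i(D(V^{\otimes n}))$. This space thus embeds $\theta_n$-equivariantly into $H_{i+1}(P)$, and \eqref{eq:kill} concludes the proof.
\end{proof}

\begin{theorem}\label{thm:local}
Let $(V,\sigma)$ be a pre-braided vector space. For each $n\ge2$, choose a multiplicative set $\Sigma_n\subset\kk[\theta_n]$ of polynomials which do not vanish at $1$. Then $\sigma$ is resolving if and only if all the modules $\Sigma_n^{-1}V^{\otimes n}$ are exact.

In particular, if $V$ is finite-dimensional, then $\sigma$ is resolving if and only if, for all $n\ge 2$, the generalized $1$-eigenspace of $\theta_n$ in $V^{\otimes n}$ is exact.
\end{theorem}

\begin{proof}
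Put $H=H_*(D(V^{\otimes n}))$. The homology of $D(\Sigma_n^{-1}V^{\otimes n})$ is $\Sigma_n^{-1}H$, so the condition is necessary by lemma \ref{lem:equiv}.

Conversely, if $\sigma$ is not resolving, take the least $n$ with $H\ne0$. By proposition \ref{prop:unipotent}, $\theta_n-1$ is nilpotent on $H$. So $\Sigma_n$ acts on $H$ invertibly, and $\Sigma_n^{-1}H=H\neq0$.

For the last assertion, let $\Sigma_n$ consist of all the polynomials not vanishing at $1$.
\end{proof}

\subsection{Pre-braiding + spectrum $\longmapsto$ resolution}

\begin{definition}
Let $V$ be finite-dimensional. An eigenvalue of $\sigma$ in $\overline{\kk}$ is \emph{resonant} if it is a factor in some product of eigenvalues of $\sigma$, repetitions allowed, which equals $1$.
\end{definition}

\begin{theorem}\label{thm:spectral}
Put $e=2$ if $\operatorname{char}\kk=0$, and $e=1$ otherwise. Let $(V,\sigma)$ be a pre-braided vector space satisfying one of the following conditions:
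\begin{enumerate}
\item $\sigma^{m+e}=\sigma^m$ for some $m\ge0$;
\item $V$ is finite-dimensional, and every resonant eigenvalue $z$ is a simple root of the minimal polynomial of $\sigma$ and satisfies $z^e=1$.
\end{enumerate}
Then $\sigma$ is resolving. Hence $A$ is Koszul, and for all braided modules $M$ and $N$ the quantum symmetrizer induces an isomorphism
$$H_*(\oC(M,N))\simeq\Tor_*^A(M,N).$$
\end{theorem}

\begin{proof}
First, any $\kk B_n^+$-module $L$ on which $\sigma_i^e=\Id$ for all $i$ is exact. In characteristic zero, $L$ is a sum of simple $S_n$-modules, each of which is a direct summand of $(\kk^n)^{\otimes n}$ with the flip. In positive characteristic, $L$ is a sum of copies of the trivial module $\kk^{\otimes n}$. In both cases we conclude because the flip is resolving.

Under condition 1, take $L=V^{\otimes n}[\theta_n^{-1}]$. Each $\sigma_i$ divides $\theta_n$ on both sides, so it is invertible on $L$. Hence $\sigma_i^e=\Id$ on $L$, and theorem \ref{thm:local} applies.

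Under condition 2, we may assume $\kk$ algebraically closed. Let $L$ be the generalized $1$-eigenspace of $\theta_n$. The $\sigma_i$ are invertible on $L$, hence conjugate to each other. Since $\ell(\theta_n)=n(n-1)$,
$$\det(\sigma_i|_L)^{n(n-1)}=\det(\theta_n|_L)=1 .$$
So all the eigenvalues of $\sigma_i|_L$ are resonant. By hypothesis, $\sigma_i|_L$ is then diagonalizable and satisfies $\sigma_i^e=\Id$. Theorem \ref{thm:local} applies again.
\end{proof}

\begin{example}
\begin{enumerate}
\item All idempotent linear pre-braidings are resolving. An instance is Lebed's pre-braiding $v\otimes w\mapsto\mathbf 1\otimes vw$ on a unital associative algebra.
\item Condition 2 holds if $\dim V<\infty$ and $(\sigma-1)(\sigma+q)=0$, where $q$ is not a root of unity. This is the generic Hecke case.
\item Take a finite-dimensional complex pre-braiding with a unique eigenvalue $z\neq0$ of maximal modulus, and suppose $z$ semisimple. Then $z^{-1}\sigma$ is resolving, since its other eigenvalues have modulus less than $1$.
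\item In characteristic zero, a pre-braiding on a finite set $X$ is resolving whenever the map $\sigma:X^2\to X^2$ has no cycle of length greater than $2$. This covers all Laver tables. In our conventions, these are shelves on $\{1,\dots,N\}$, $N=2^r$, with $a\lhd N=a$, $N\lhd a=N$, and $a\lhd b>b$ for $b<N$ \cite[chapter X]{Dehornoy}. Iterating $\sigma$ increases the second coordinate until one enters a cycle $(a,N)\mapsto(N,a)\mapsto(a,N)$.
\end{enumerate}
\end{example}

\begin{remark}
No other root of unity can be admitted in condition 2. Take $V=\kk$ and $\sigma=z$, a root of unity with $z^e\neq1$. Then $\bigcap_i\im(1-\sigma_i)=\kk$, while $Q_n=\prod_{j=1}^n\big(1-z+\cdots+(-z)^{j-1}\big)$ vanishes for large $n$.
\end{remark}

Let us say which earlier ideas enter this section.
\begin{enumerate}
\item For invertible braidings, the homology of quantum shuffle algebras was related to that of braid groups by J.~Ellenberg, T.~Tran and C.~Westerland \cite{ETW}. Step 2 above uses a monoid version of this relation, applied to $A_+$.
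\item M.~Kapranov and V.~Schechtman \cite{KS} interpreted Nichols algebras as intersection cohomology sheaves on symmetric powers of $\mathbb C$. Their picture, in which the full twist comes from rotating the plane, suggested proposition \ref{prop:unipotent}.
\item Vectors fixed by the full twist were used by X.~Fang \cite{Fang} to study the defining relations of Nichols algebras. That is the counterpart of the top degree of $D(V^{\otimes n})$. Here all degrees are controlled, and $\sigma$ need not be invertible.
\end{enumerate}

\section{Finite braided set $\longmapsto$ rack}\label{sec:guitar}

A non-degenerate braided set defines the same braid group actions as its derived rack \cite{Soloviev,LYZ,LV}. The two are identified by the \emph{guitar map}. For degenerate solutions this map need not be bijective. We show that it becomes bijective on suitable subsets, using words of minimal rank, a standard device from the theory of finite automata.

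Fix a \underline{finite braided set} $(X,\sigma)$. For words $w\in X^k$ and $u\in X^n$, write the block crossing as
$$(w,u)\longmapsto(\lambda_w(u),\rho_u(w))\in X^n\times X^k .$$
It is a bijection. Cutting the crossing into pieces and using the YBE, one gets
\begin{gather}
\lambda_{ww'}=\lambda_w\lambda_{w'},\qquad \lambda_w(uu')=\lambda_w(u)\,\lambda_{\rho_u(w)}(u'),\label{eq:lambda}\\
\lambda_w(\beta u)=\beta\lambda_w(u),\qquad\rho_{\beta u}(w)=\rho_u(w)\qquad\forall\beta\in B_n.\label{eq:nat}
\end{gather}
The guitar map $J:X^n\to X^n$ is defined by $J(u)_i=\lambda_{u_1\ldots u_{i-1}}(u_i)$. In other words, $J(u)_i$ is the first letter of $\sigma_1\cdots\sigma_{i-1}(u)$. By \eqref{eq:lambda} and \eqref{eq:nat},
\begin{equation}\label{eq:J}
J(\lambda_w(u))_i=\lambda_w(J(u)_i)=\lambda_{wu_1\ldots u_{i-1}}(u_i).
\end{equation}

\begin{definition}
Let $r_n$ be the minimum of $|\lambda_w(X^n)|$ over all words $w$. A word attaining it is called \emph{$n$-minimal}.
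\end{definition}

By \eqref{eq:lambda}, any word containing an $n$-minimal word as a consecutive subword is $n$-minimal.

\begin{lemma}\label{lem:rank}
One has $r_n\le r_1^{\,n}$.
\end{lemma}

\begin{proof}
Let $n\ge 2$. The proportion of words of length $k$ which avoid a given consecutive subword tends to zero as $k$ grows. So we can choose $k$ such that fewer than $|X|^{k-1}$ words of length $k$ fail to be $(n-1)$-minimal.

Since the block crossing is bijective, there are fewer than $|X|^k$ pairs $(w,y)\in X^k\times X$ for which $\rho_y(w)$ is not $(n-1)$-minimal. Hence, for some $w\in X^k$, all the words $\rho_y(w)$, $y\in X$, are $(n-1)$-minimal.

Take a $1$-minimal word $w'$. By \eqref{eq:lambda},
$$\lambda_{ww'}(X^n)\subseteq\bigcup_{y\in\lambda_{w'}(X)}\{\lambda_w(y)\}\times\lambda_{\rho_y(w)}(X^{n-1}).$$
Therefore $r_n\le r_1r_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:guitar}
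Let $w$ be both $1$-minimal and $n$-minimal, and put $Y=\lambda_w(X)$. Then $J$ restricts to a bijection $\lambda_w(X^n)\to Y^n$.
\end{lemma}

\begin{proof}
For any word $v$ one has $\lambda_{wv}(X)\subseteq Y$, with equality by minimality. Choosing $u_1,u_2,\dots$ successively in \eqref{eq:J}, we see that $J$ maps $\lambda_w(X^n)$ onto $Y^n$. By lemma \ref{lem:rank}, the source has at most $|Y|^n$ elements.
\end{proof}

\begin{theorem}\label{thm:rack}
For every finite braided set $(X,\sigma)$ there is a finite rack $Y$ such that, for all $n\ge2$,
\begin{enumerate}
\item $Y^n$ is isomorphic to a $B_n$-subset of $X^n$;
\item there is a $B_n$-equivariant map $X^n\to Y^n$ which is injective on each orbit.
\end{enumerate}
Thus, up to isomorphism and multiplicity, $X^n$ and $Y^n$ have the same $B_n$-orbits. The rack $Y$ is trivial if and only if $\sigma^2=\Id$.
\end{theorem}

\begin{proof}
Choose a word $w_2$ which is $1$-minimal and $2$-minimal, and put $Y=\lambda_{w_2}(X)$. For $n>2$, choose an $n$-minimal word $w_n$ beginning with $w_2$. The set $Z_n=\lambda_{w_n}(X^n)$ is $B_n$-stable by \eqref{eq:nat}, and $J:Z_n\to Y^n$ is a bijection by lemma \ref{lem:guitar}. By \eqref{eq:lambda}, the first two letters of any word in $Z_n$ form a word in $Z_2$.

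Transport $\sigma|_{Z_2}$ along $J$ to a bijection $\sigma'$ of $Y^2$. Since $J(\sigma p)_1=J(p)_2$, it has the form $\sigma'(a,b)=(b,a\lhd b)$. We claim that
$$J(\sigma_iu)=\sigma'_iJ(u)\qquad\forall u\in Z_n.$$
The coordinates $j<i$ are clearly unchanged by $\sigma_i$. So are the coordinates $j>i+1$, because $(\sigma_1\cdots\sigma_{j-1})\sigma_i=\sigma_{i+1}(\sigma_1\cdots\sigma_{j-1})$, and $\sigma_{i+1}$ does not affect the first letter.

For the two remaining coordinates, put $p=\lambda_{u_1\ldots u_{i-1}}(u_iu_{i+1})$. This is the beginning of a word in the orbit of $u$, so $p\in Z_2$. By \eqref{eq:J}, $J(p)=(J(u)_i,J(u)_{i+1})$. By \eqref{eq:nat}, replacing $u$ with $\sigma_iu$ replaces $p$ with $\sigma p$. The claim follows.

For $n=3$ the claim gives the YBE for $\sigma'$, so $(Y,\lhd)$ is a rack. For general $n$ it gives $Z_n\simeq Y^n$ as $B_n$-sets, which is point 1.

For point 2, use the equivariant map $\lambda_{w_n}:X^n\to Z_n$. The map $u\mapsto(\lambda_{w_n}(u),\rho_u(w_n))$ is injective, and its second component is constant on orbits by \eqref{eq:nat}. So its first component is injective on orbits.

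Finally, $\sigma$ and $\sigma'$ have the same cycle lengths, and $\sigma'$ is involutive precisely when $a\lhd b=a$ for all $a,b$.
\end{proof}

For a non-degenerate solution all words are minimal, and $Y=X$ is the derived rack. At the other extreme, $\sigma=\Id$ gives the one-element rack.

\section{Finite braided sets: the classification}\label{sec:class}

We first record two special features of permutation modules.

\begin{lemma}\label{lem:perm}
Let $(X,\sigma)$ be a finite braided set.
\begin{enumerate}
\item $\sigma$ is resolving if and only if the algebra $\B$ is Koszul. In this case $\Ker Q_n=\sum_i\Ker(1-\sigma_i)$.
\item If $\sigma$ is resolving over some field, then it is resolving over $\QQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the bilinear form for which the basis $X^n$ is orthonormal. The transpose of $T_s$ is $T_s^{-1}$. If $s_0\in S_n$ is the longest element, then $\Delta_nT_s^{-1}=T_{s_0s^{-1}}$, so $\Delta_nQ_n^t=\pm Q_n$. Hence
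$$\Ker Q_n=(\im Q_n)^\perp,\qquad\Ker(1-\sigma_i)=\im(1-\sigma_i)^\perp .$$
So the equalities $\B_n=\bigcap_i\im(1-\sigma_i)$ are equivalent to $\Ker Q_n=\sum_i\Ker(1-\sigma_i)$. They say that $\B$ is quadratic, and its quadratic dual is then $A$. A finitely generated quadratic algebra is Koszul if and only if its dual is \cite[chapter 2]{PP}. Point 1 now follows from lemma \ref{lem:equiv}.

For point 2, the space $(\kk X^n)_I$ has as a basis the orbits of the subgroup generated by the $\sigma_i$, $i\in I$. In these bases, $Q_n$ and the differentials of $E(\kk X^n)$ are integer matrices independent of $\kk$. Their ranks over $\kk$ do not exceed their ranks over $\QQ$. So $\dim H_j(D(\QQ X^n))\le\dim H_j(D(\kk X^n))$ for all $j$.
\end{proof}

In the next two subsections, $\kk=\QQ$.

\subsection{Racks: an obstruction in degree three}

Fix a \underline{finite rack} $Y$. Let $G$ be the permutation group generated by the maps $a\mapsto a\lhd b$, and put $\varphi(a)=a\lhd a$. Self-distributivity shows that $\varphi$ commutes with $G$. It also gives $(x\lhd a)\lhd a=(x\lhd a)\lhd\varphi(a)$, whence
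\begin{equation}\label{eq:phi}
y\lhd\varphi(a)=y\lhd a\qquad\forall a,y\in Y.
\end{equation}
Thus $\sigma(a,a)=(a,\varphi(a))$ and $\sigma(a,\varphi(a))=(\varphi(a),\varphi(a))$. Consequently the set
$$\Pi=\{(a,a),\,(a,\varphi(a)):a\in Y\}\subseteq Y^2$$
is stable under $\sigma$ and under the diagonal action of $G$. So is its complement.

Let $C(Y)$ be the braided complex for $M=N=\QQ$, with every $a\in Y$ acting as $1$. This is the rack complex \cite[section 4.2]{Lebed}:
$$d(a_1,\dots,a_n)=\sum_{i=1}^n(-1)^{i-1}\big[(a_1\lhd a_i,\dots,a_{i-1}\lhd a_i,a_{i+1},\dots,a_n)-(a_1,\dots,\widehat{a_i},\dots,a_n)\big].$$
The same coefficients are used in $\oC(Y)$ and $\Tor^A(\QQ,\QQ)$ below. Let $\pi:Y\to Y_0$ be the projection onto the set of $G$-orbits, viewed as a trivial rack. The differential of $C(Y_0)$ is zero.

\begin{lemma}\label{lem:onto}
The map $\pi_*:H_*(C(Y))\to C(Y_0)$ is bijective. The map $H_*(C(Y))\to\Tor^A_*(\QQ,\QQ)$ induced by the quantum symmetrizer is surjective.
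\end{lemma}

\begin{proof}
Tensor products of orbit sums are cycles in $C(Y)$, so $\pi_*$ is onto. A theorem of P.~Etingof and M.~Gra\~na \cite{EG} states that the $n$th Betti number of a finite rack is $|Y_0|^n$. Hence $\pi_*$ is bijective.

The algebra $A$ has the defining relations $ab=b(a\lhd b)$, so the elements $a^{|G|}$ are central. Inverting them gives $\QQ\Gamma$, where $\Gamma$ is the group with the same presentation. Central localization is flat, so $\Tor_*^A(\QQ,\QQ)=H_*(\Gamma;\QQ)$.

The kernel of the action of $\Gamma$ on $Y$ is central and of finite index. By Schur's theorem, the commutator subgroup of $\Gamma$ is then finite. So the abelianization $\Gamma\to\ZZ^{Y_0}$ is an isomorphism on rational homology.

Thus $\pi$ induces isomorphisms on both the source and the target of the second map. By naturality it remains to treat $Y_0$, where this map is the projection $T(\QQ Y_0)\to\Lambda(\QQ Y_0)$.
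\end{proof}

\begin{proposition}\label{prop:orbits}
If $Y$ is resolving over $\QQ$, then the $G$-orbit of every $a\in Y$ is $\{a,\varphi(a)\}$.
\end{proposition}

\begin{proof}
Let $K$ be the kernel of $C(Y)\to\oC(Y)$. Then $K_1=0$ and $K_2=\Ker(1-\sigma)$, and lemma \ref{lem:perm} gives $K_3=K_2\otimes V+V\otimes K_2$, where $V=\QQ Y$. By lemmas \ref{lem:equiv} and \ref{lem:onto}, the map $H_3(C(Y))\to H_3(\oC(Y))$ is onto. The long exact sequence then shows that $H_2(K)\to H_2(C(Y))$ is injective. So
\begin{equation}\label{eq:inj}
\pi_*:K_2/dK_3\longrightarrow\QQ Y_0^2\quad\text{is injective.}
\end{equation}

Let us compute $dK_3$. The space $K_2$ is spanned by the sums $\omega=\sum(y,z)$ over the $\sigma$-orbits in $Y^2$, and $d\omega=0$. For $x\in Y$,
\begin{align*}
d(\omega\otimes x)&=\sum\big[(y\lhd x,z\lhd x)-(y,z)\big],\\
d(x\otimes\omega)&=\sum\big[(x\lhd z,y\lhd z)-(x\lhd y,z)\big]+\sum\big[(x,z)-(x,y)\big]=0 .
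\end{align*}
Both sums in the second line vanish because $(y,z)\mapsto(z,y\lhd z)$ permutes the orbit. Hence every $G$-invariant linear form on $\QQ Y^2$ vanishes on $dK_3$. This applies to the indicator function $\chi$ of $\Pi$.

Now take $a'$ in the $G$-orbit of $a$. Let $\kappa,\kappa'\in K_2$ be the averages over the $\sigma$-orbits of $(a,a)$ and of $(a,a')$. Both project to $(\pi(a),\pi(a))$, so $\kappa-\kappa'\in dK_3$ by \eqref{eq:inj}. Therefore $\chi(\kappa')=\chi(\kappa)=1$, which means that $(a,a')\in\Pi$.
\end{proof}

\subsection{The two-element rack: an obstruction in weight thirteen}

The previous argument says nothing about the rack $Y=\{a,a'\}$ in which both elements act by exchanging $a$ and $a'$.

\begin{proposition}\label{prop:two}
This rack is not resolving over $\QQ$.
\end{proposition}

\begin{proof}
In the basis $t=a+a'$, $u=a-a'$ of $V$, one has
$$-\sigma(t\otimes v)=-v\otimes t,\qquad-\sigma(u\otimes v)=v\otimes u\qquad\forall v\in V.$$
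So $\im(1-\sigma)$ is spanned by $tu$, $ut$ and $uu$.

The words with three letters $t$ and ten letters $u$ span a direct summand $L$ of the $B_{13}$-module $V^{\otimes13}$. Identify $L$ with the space of forms of degree $10$ in $x_0,x_1,x_2,x_3$, via
$$u^{i_0}tu^{i_1}tu^{i_2}tu^{i_3}\longleftrightarrow\prod_{j=0}^3\frac{x_j^{i_j}}{i_j!}.$$
The space $\bigcap_i(1-\sigma_i)L$ is spanned by the words without two adjacent letters $t$. It thus consists of the multiples of $x_1x_2$. We will show that $Q_{13}L$ is smaller.

\emph{Step 1: the symmetrizer.} In $Q_{13}$, a permutation acts with one factor $-1$ for each inversion whose initially left letter is a $t$. A permutation is determined by three choices: a permutation $s\in S_3$ of the letters $t$, one of the four final gaps for each letter $u$, and an order inside each gap. The last choice does not affect the sign, and cancels the factorials. Hence
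$$Q_{13}(u^{m_0}tu^{m_1}tu^{m_2}tu^{m_3})=\sum_{s\in S_3}(-1)^{\ell(s)}\prod_{i=0}^3h_i(s)^{m_i},\qquad h_i(s)=\sum_{j=0}^3(-1)^{\#\{k\le i\,:\,s(k)>j\}}x_j .$$

\emph{Step 2: specialization.} Substitute $x_2=-x_0=\xi/2$ and $x_3=-x_1=\eta/2$. The multiples of $x_1x_2$ are mapped onto the $9$-dimensional space of forms of degree $10$ divisible by $\xi\eta$.

The forms $h_0=x_0+x_1+x_2+x_3$ and $h_3=-x_0+x_1-x_2+x_3$ become zero. The two others become
$$h_1=\xi,\ \ \xi+\eta,\ \ \eta\quad\text{for }s(1)=1,2,3;\qquad h_2=-\xi,\ \ \eta-\xi,\ \ \eta\quad\text{for }s(3)=1,2,3 .$$
So $Q_{13}L$ is mapped onto the image of the following operator on the $11$-dimensional space of binary forms of degree $10$:
$$\Phi f=\big[f(\xi,\eta)+f(\xi+\eta,-\xi)-f(\xi+\eta,\eta)\big]-\big[f(\eta,-\xi)-f(\eta,\eta-\xi)+f(\xi,\eta-\xi)\big].$$
It suffices to show that $\dim\Ker\Phi\ge3$, since then $\Phi$ has rank at most $8$.

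\emph{Step 3: the kernel.} Put $Sf=f(\eta,-\xi)$ and $Uf=f(\xi+\eta,-\xi)$. Then $U^2f=f(\eta,-\xi-\eta)$, and $S^2=U^3=\Id$ in even degree. If $Sf=-f$, the first bracket above equals $(1+U+U^2)f$, and the second equals $S(1+U+U^2)f$. Therefore
$$\Ker\Phi\supseteq\Ker(1+S)\cap\Ker(1+U+U^2).$$
In degree $10$, the eigenvalues of $S$ are $\exp(k\pi\sqrt{-1}/2)$, and those of $U$ are $\exp(k\pi\sqrt{-1}/3)$, for $k=-10,-8,\dots,10$. So the two kernels have dimensions $6$ and $8$. Their intersection has dimension at least $6+8-11=3$.
\end{proof}

\begin{remark}
This intersection is the space of period polynomials of weight $12$ from Eichler--Shimura theory \cite{KZ}. We chose ten letters $u$ because $12$ is the weight of the first cusp form for $SL_2(\ZZ)$.
\end{remark}

\subsection{Resolving $=$ involutive}

\begin{theorem}\label{thm:class}
Let $(X,\sigma)$ be a finite braided set, possibly degenerate, and let $\kk$ be any field. The following conditions are equivalent:
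\begin{enumerate}
\item the reduced braided complex $A\otimes\B\otimes A$ is a resolution of $A$;
\item the map $H_*(\oC(M,N))\to\Tor^A_*(M,N)$ is an isomorphism for all braided modules $M,N$;
\item the Nichols algebra $\B$ of $(\kk X,-\sigma)$ is Koszul;
\item $\sigma^2=\Id$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first three conditions are equivalent by lemmas \ref{lem:equiv} and \ref{lem:perm}. Let $Y$ be the rack from theorem \ref{thm:rack}. A permutation module is exact if and only if the span of each orbit is exact. So $X$ is resolving if and only if $Y$ is, and subracks of a resolving finite rack are resolving.

If $\sigma^2=\Id$, then $Y$ is trivial. Its braiding is the flip, which is resolving over any field.

Conversely, suppose $Y$ resolving. By lemma \ref{lem:perm} we may take $\kk=\QQ$. If $Y$ is not trivial, then some $G$-orbit has more than one element. By proposition \ref{prop:orbits}, this orbit is a pair $\{a,a'\}$ with $\varphi(a)=a'$ and $\varphi(a')=a$. By \eqref{eq:phi}, it is the rack of proposition \ref{prop:two}, which is not resolving. This contradiction shows that $Y$ is trivial, so $\sigma^2=\Id$.
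\end{proof}

In characteristic zero, condition 1 of theorem \ref{thm:spectral} is thus necessary as well as sufficient for finite braided sets. We compare theorem \ref{thm:class} with earlier work.
\begin{enumerate}
\item The implication $4\Rightarrow1$ in characteristic zero is due to \cite{FG}. It is conjectured there that, for involutive $\sigma$, the quotient of $C(A,A)$ by the quadratic relations $\im(1+\sigma)$ is acyclic in positive degrees in general. For $\operatorname{char}\kk\ne2$ one has $\im(1+\sigma)=\Ker(1-\sigma)$, so this quotient is $\oC(A,A)$ by lemma \ref{lem:perm}. The conjecture therefore holds for finite $X$ over such fields. In characteristic $2$ it holds with the relations $\Ker(1-\sigma)$.
\item Particular cases of the failure of condition 3 were known. For example, the three-element dihedral quandle gives the third Fomin--Kirillov algebra, which is not Koszul \cite{Roos}.
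\item For non-degenerate solutions, other ring-theoretic characterizations of involutivity can be found in \cite{JKV}.
\end{enumerate}

Our last result combines all four theorems, and gives a classification in a non-invertible setting.

\begin{corollary}
For a finite spindle $X$ and a field of characteristic zero, the following conditions are equivalent:
\begin{enumerate}
\item the pre-braiding $\sigma(a,b)=(b,a\lhd b)$ is resolving;
\item every subquandle of $X$ is trivial;
\item $\sigma$ has no cycle of length greater than $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
$1\Rightarrow2$. The localization $\kk X^n[\theta_n^{-1}]$ is the permutation module on the $B_n$-set of periodic points of $\theta_n$. It is exact by theorem \ref{thm:local}. For a subquandle $Y$, the set $Y^n$ is a union of orbits in this $B_n$-set. So $Y$ is resolving, hence trivial by theorem \ref{thm:class}.

$2\Rightarrow3$. A cycle of $\sigma$ consists of the pairs $(a_i,a_{i+1})$ for a periodic sequence with $a_{i+2}=a_i\lhd a_{i+1}$. Let $Y$ be the subshelf generated by the $a_i$. By self-distributivity, $g(x)=(x\lhd a_i)\lhd a_{i+1}$ is an endomorphism of $Y$ independent of $i$. The spindle identity gives $g(a_i)=a_{i+2}$. So $g$ is surjective, hence bijective, and each $a_i$ acts bijectively on $Y$.

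By self-distributivity again, the elements acting bijectively on $Y$ form a subshelf. Thus $Y$ is a quandle. It is trivial by assumption, so $a_{i+2}=a_i$.

$3\Rightarrow1$. One has $\sigma^{m+2}=\sigma^m$ for large $m$, and theorem \ref{thm:spectral} applies.
\end{proof}

\end{document}
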